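\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{geometry}
\def\k{\Bbbk}
\def\id{\operatorname{id}}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\M{\mathscr{M}}
\def\N{\mathscr{N}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Flatness of coradically bounded Hopf algebras]{Faithful flatness of Hopf algebras with simple comodules of bounded dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call a Hopf algebra coradically bounded if its simple comodules have bounded dimension. We prove that a coradically bounded Hopf algebra with injective antipode is a projective generator, and hence faithfully flat, over each of its Hopf subalgebras. In particular, Montgomery's flatness question has a positive answer for every Hopf algebra with finite-dimensional coradical, over any field. We obtain the same answer for Hopf algebras with the dual Chevalley property. The main tool is a criterion for an arbitrary Hopf algebra $H$ with bijective antipode to be flat over a coradically bounded Hopf subalgebra: each simple $H$-comodule must be projective over a certain finite-dimensional algebra. It follows that such an $H$ is faithfully flat over all its pointed Hopf subalgebras if it is weakly finite, and over all its cocommutative Hopf subalgebras in characteristic zero.
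\end{abstract}
\maketitle

\section{Introduction}
Kaplansky \cite{Kap75} conjectured, by analogy with Lagrange's theorem, that a Hopf algebra $H$ is free over every Hopf subalgebra $K$. Radford proved this for pointed $H$ \cite{Rad77a}, and Nichols and Zoeller proved it for finite-dimensional $H$ \cite{NZ89}. Since freeness fails in general \cite{OS74}, Montgomery \cite[Question 3.5.4]{Mon93} asked whether $H$ is at least faithfully flat over $K$. This weaker property is the one needed for a theory of quotients. It allows one to recover $K$ from the coalgebra $H/HK^+$, and to identify comodules over that coalgebra with relative Hopf modules \cite{Tak79}.

Montgomery's question also has a negative answer in general. Schauenburg \cite{Sch00} gave the first counterexamples, and Skryabin \cite{Skr25} showed that flatness can fail even when $K$ is finite-dimensional and the antipode of $H$ is bijective. The problem is therefore to decide for which Hopf algebras the answer is positive. One group of results puts conditions on the algebra $H$. It includes Takeuchi's theorem on commutative Hopf algebras \cite{Tak72}, and Skryabin's theorems on finite-dimensional subalgebras of weakly finite Hopf algebras \cite{Skr07} and on residually finite-dimensional Noetherian Hopf algebras \cite{Skr21}.

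A second group of results puts conditions on the coradical $H_0$. Masuoka \cite{Mas91} treated the case where $H_0$ is cocommutative, and Chirvasitu \cite{Chi14} the case $H=H_0$. When $H$ has the dual Chevalley property, that is, when $H_0$ is a Hopf subalgebra, Chirvasitu obtained faithful flatness over the cosemisimple Hopf subalgebras \cite[Corollary 2.4]{Chi14}. Pointed and finite-dimensional Hopf algebras have one evident feature in common: their simple comodules have bounded dimension. We call a Hopf algebra with this property \emph{coradically bounded}. Is this property alone enough for faithful flatness? To our knowledge, the answer was not known even when $H_0$ is finite-dimensional.

In this paper, we answer this question affirmatively for Hopf algebras with injective antipode. We prove that such a coradically bounded $H$ is a projective generator over every Hopf subalgebra $K$, on both sides, and that every relative Hopf module is $K$-projective (see Theorem \ref{thm:main}). If $H_0$ is finite-dimensional, no hypothesis on the antipode is needed (see Corollary \ref{cor:fd}), and $H$ is either free or finitely generated over $K$ (see Theorem \ref{thm:free}). The main theorem also applies to finite duals of PI Hopf algebras. By a simpler argument, we show that a Hopf algebra with the dual Chevalley property is a projective generator over all its Hopf subalgebras (see Corollary \ref{cor:Chevalley}).

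Much of the proof requires only $K$ to be coradically bounded. Suppose this is so, and that the antipode of $H$ is bijective. To a simple $H$-comodule $V$ we attach a finite-dimensional algebra $B_V$, namely the largest $K$-subcomodule of $\Hom_\k(V,V)$. We show that
\begin{equation}\label{eq:criterion}
H\text{ is flat over }K\iff\text{every simple $H$-comodule $V$ is projective over }B_V,
\end{equation}
and that $H$ is then a projective generator over $K$; see Theorem \ref{thm:criterion}. The right-hand side of \eqref{eq:criterion} holds when $H$ is coradically bounded. It also holds when $H$ is weakly finite, and when $K$ is involutory and the characteristic is zero (see Theorem \ref{thm:ambient}). The last case extends, for bijective antipodes, Ng's theorem \cite{Ng98} on Hopf subalgebras spanned by group-like elements.

Both halves of the proof rest on a maximum principle for subadditive functions. We apply it once to tensoring on the right by $K$-comodules, and once to tensoring on the left by $H$-comodules. It is a relative of the Frobenius--Perron argument with the projectivity defect in \cite{EO04}. The second application is also close to the work of Skryabin \cite{Skr07}, Coulembier, Stroi\'nski and Zorman \cite{CSZ25}, and Coulembier and Heng \cite{CH26} on modules over simple algebras. The first application is what allows $K$ to be infinite-dimensional.

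The paper is arranged as follows. Section \ref{section2} collects facts on relative Hopf modules, treats the dual Chevalley case, and states the maximum principle. In Section \ref{section3}, we describe the comodules obtained from a simple $H$-comodule by tensoring with $K$-comodules. Section \ref{section4} contains the criterion \eqref{eq:criterion} and the flatness theorems. Freeness is discussed in Section \ref{section5}.

\section{On relative Hopf modules}\label{section2}
Throughout, $\k$ is an arbitrary field and $\otimes=\otimes_\k$. The letter $H$ denotes a Hopf algebra with antipode $S$ and coradical $H_0$. A Hopf subalgebra is a subbialgebra $K$ with $S(K)\subseteq K$, and $K^+=K\cap\ker\varepsilon$. All comodules are right comodules, and we write $\Delta(h)=h_1\otimes h_2$ and $\rho(v)=v_0\otimes v_1$. Our general references are \cite{Mon93} and \cite{EGNO15}.

\subsection{Comodules and Hopf modules}
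Tensor products of comodules carry the codiagonal coaction. For a subcoalgebra $L\subseteq H$ and an $H$-comodule $X$, put
$$\Gamma_L(X)=\{x\in X\mid \rho(x)\in X\otimes L\}.$$
This is the largest subcomodule of $X$ that is an $L$-comodule.

Let $V$ be a finite-dimensional comodule. Its left dual $V^*$ is the dual space with the coaction given by $f_0(v)f_1=f(v_0)S(v_1)$. If $S$ is bijective, the right dual ${}^*V$ is defined in the same way from $S^{-1}$. In that case we write
$$[V,W]={}^*V\otimes W=\Hom_\k(V,W)$$
for any comodule $W$. The usual identifications of linear maps restrict to
\begin{equation}\label{eq:adj}
\begin{aligned}
\Hom^H(X\otimes V,W)&\cong\Hom^H(X,W\otimes V^*),\\
\Hom^H(V\otimes X,W)&\cong\Hom^H(X,[V,W]);
\end{aligned}
\end{equation}
see \cite[Proposition 2.10.8]{EGNO15}.

Let $R$ be an $H$-comodule algebra. An ideal of $R$ is \emph{costable} if it is a subcomodule, and $R\neq0$ is \emph{$H$-simple} if its only costable ideals are $0$ and $R$. We denote by $\M_R^H$ the category of comodules $M$ with a colinear right action $M\otimes R\to M$, and by ${}_R\M^H$ its analogue for left actions. If $U$ is a comodule and $M\in\M_R^H$, then $U\otimes M\in\M_R^H$, with $R$ acting on the second factor. The action $M\otimes R\to M$ is then an epimorphism in $\M_R^H$.

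\begin{lemma}\label{lem:sum}
Let $\mathscr{P}$ be a class of nonzero objects of $\M_R^H$ that are projective as $R$-modules. Suppose that every nonzero object of $\M_R^H$ has a subobject isomorphic to a member of $\mathscr{P}$. Then every object of $\M_R^H$ is isomorphic, as an $R$-module, to a direct sum of members of $\mathscr{P}$.
\end{lemma}
\begin{proof}
By transfinite induction, every object is the union of a continuous well-ordered chain of subobjects, starting at $0$, whose successive quotients are isomorphic to members of $\mathscr{P}$. Each step splits over $R$, and the object is the direct sum of the chosen complements.
\end{proof}

Let $K$ be a Hopf subalgebra, and suppose that all objects of $\M_K^H$ are $K$-projective. Then $H\cong K\oplus H/K$ as right $K$-modules. Thus $H$ is a projective generator, and in particular faithfully flat. We use this observation without further comment.

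\subsection{Reduction to the Hopf coradical}
The next proposition is a relative form of Radford's argument \cite{Rad77a,Rad77b} for Hopf subalgebras containing the coradical. A natural choice of $L$ is the \emph{Hopf coradical} $H_{[0]}$ of Andruskiewitsch and Cuadra \cite{AC13}. This is the subalgebra generated by $H_0$, and it is a Hopf subalgebra whenever $S(H_0)\subseteq H_0$.

\begin{proposition}\label{prop:reduction}
Let $K$ and $L$ be Hopf subalgebras of $H$ with $H_0\subseteq L$, and put $K'=K\cap L$. If all objects of $\M_{K'}^L$ are projective (respectively, free) over $K'$, then all objects of $\M_K^H$ are projective (respectively, free) over $K$.
\end{proposition}
\begin{proof}
Let $0\neq M\in\M_K^H$. Then $N=\Gamma_L(M)$ is an object of $\M_{K'}^L$, and it is nonzero because it contains the socle of the comodule $M$. The object $P=N\otimes_{K'}K$ of $\M_K^H$ is projective (respectively, free) over $K$. By Lemma \ref{lem:sum}, it is enough to prove that the multiplication map $\mu:P\to M$ is injective.

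Let $K'$ act diagonally on $K\otimes H/L$ from the left. The sequence of left $K'$-modules
$$0\longrightarrow K'\longrightarrow K\xrightarrow{\ x\mapsto x_1\otimes\overline{x_2}\ }K\otimes H/L$$
is exact, since $\Delta(x)\in K\otimes L$ implies $x=\varepsilon(x_1)x_2\in L$. As $N$ is flat over $K'$, the induced map $P\to N\otimes_{K'}(K\otimes H/L)$ has kernel $N\otimes1$. Compose it with
\begin{align*}
N\otimes_{K'}(K\otimes H/L)&\longrightarrow (N\otimes_{K'}K)\otimes H/L,\\
n\otimes x\otimes\overline h&\longmapsto n_0\otimes x\otimes \overline{n_1h}.
\end{align*}
This map is bijective, with inverse $n\otimes x\otimes\overline h\mapsto n_0\otimes x\otimes\overline{S(n_1)h}$. The composite $P\to P\otimes H/L$ is the coaction of $P$ reduced modulo $L$. Hence $\Gamma_L(P)=N\otimes1$. Since $\mu$ is injective on $N\otimes1$, we get $\Gamma_L(\ker\mu)=0$. Thus $\ker\mu$ has zero socle, and so $\ker\mu=0$.
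\end{proof}

\begin{corollary}\label{cor:Chevalley}
A Hopf algebra with the dual Chevalley property is a projective generator, on both sides, over every Hopf subalgebra.
\end{corollary}
\begin{proof}
Chirvasitu \cite[Theorem 2.1 and Proposition 2.7]{Chi14} proved that if $K'$ is a Hopf subalgebra of a cosemisimple Hopf algebra $L$, then all objects of $\M_{K'}^L$ are $K'$-projective. Apply Proposition \ref{prop:reduction} with $L=H_0$. For left modules, replace $H$ by $H^{op,cop}$.
\end{proof}

\subsection{Coradically bounded Hopf algebras}
\begin{definition}
A Hopf algebra is coradically bounded if there is an integer $d$ such that all its simple comodules have dimension at most $d$.
\end{definition}
This property passes to Hopf subalgebras. It holds for pointed Hopf algebras and for Hopf algebras with finite-dimensional coradical. The following examples show that Proposition \ref{prop:reduction} does not reduce this class to the finite-dimensional and cosemisimple cases.

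\begin{example}\rm\label{ex:bounded}
Let $\k$ be algebraically closed.
\begin{itemize}
\item[(1)] Let $A$ be a Hopf algebra satisfying a polynomial identity of degree $m$. The simple comodules of the finite dual $A^\circ$ are the finite-dimensional simple $A$-modules. Their dimensions are at most $m/2$, because $M_n(\k)$ satisfies no identity of degree less than $2n$. So $A^\circ$ is coradically bounded. For instance, $A$ may be the De Concini--Kac form of $U_q(\mathfrak{sl}_2)$ at a root of unity of odd order greater than $1$. Then $A^\circ$ has infinite-dimensional coradical and lacks the dual Chevalley property.
\item[(2)] Let $\operatorname{char}\k=0$, let $q$ be a root of unity of odd order $\ell\geq3$, and let $x_{ij}$ be the standard generators of $\mathcal{O}_q(SL_2)$. Put
$$H=\mathcal{O}_q(SL_2)/(x_{11}^\ell-1,\;x_{22}^\ell-1,\;x_{21}^\ell).$$
This is the preimage of a one-dimensional unipotent subgroup of $SL_2$ under the quantum Frobenius map, so it is infinite-dimensional. By the tensor product theorem (see \cite{PW91}), it has exactly $\ell$ simple comodules, of dimensions $1,\dots,\ell$. The $x_{ij}$ span a simple subcoalgebra, so $H=H_{[0]}$.
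\end{itemize}
\end{example}

Boundedness enters our proofs through the following maximum principle. Let $\mathscr{A}$ be a nonzero class of finite-dimensional comodules, or of finite-dimensional objects of some $\M_R^H$, that is closed under subquotients. An isomorphism-invariant function $\varphi:\mathscr{A}\to\mathbb{Z}_{\geq0}$ is \emph{subadditive} if $\varphi(X)\leq\varphi(X')+\varphi(X/X')$ for all subobjects $X'\subseteq X$.

\begin{lemma}\label{lem:max}
Suppose that the simple objects of $\mathscr{A}$ have bounded dimension. Let $\varphi$ be subadditive, and assume that there is a constant $a$ with $\varphi(X)\leq a\dim X$ for all $X$. Then $\varphi(X)/\dim X$ attains a maximum $c$ on the simple objects, and $\varphi(X)\leq c\dim X$ for all $X\in\mathscr{A}$. Call $X$ extremal if $\varphi(X)=c\dim X$. Then every subquotient of an extremal object is extremal.
\end{lemma}
\begin{proof}
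On simple objects the ratio takes finitely many values, so the maximum exists. The inequality follows by induction on the length. If $X$ is extremal and $X'\subseteq X$, then
$$c\dim X=\varphi(X)\leq\varphi(X')+\varphi(X/X')\leq c\dim X'+c\dim X/X'=c\dim X.$$
Hence both $X'$ and $X/X'$ are extremal.
\end{proof}

\section{Cosets of coradically bounded Hopf subalgebras}\label{section3}
In this section, $K$ is a coradically bounded Hopf subalgebra of an arbitrary Hopf algebra $H$.

\subsection{The coset of a simple comodule}
Let $V$ be a simple $H$-comodule. We define its \emph{coset} $\N_V$ to be the full subcategory of $H$-comodules isomorphic to a subquotient of $V\otimes Y$ for some $K$-comodule $Y$. It is closed under subquotients, direct sums, and tensoring on the right with $K$-comodules. For a finite-dimensional object of $\N_V$, the comodule $Y$ can be chosen finite-dimensional.

For a finite-dimensional $H$-comodule $W$, put
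$$h_V(W)=\dim\Hom^H(V,W\otimes K).$$
Write $W_{\mathrm{tr}}$ for the space $W$ with the trivial coaction. The map
\begin{equation}\label{eq:untwist}
W\otimes H\longrightarrow W_{\mathrm{tr}}\otimes H,\qquad w\otimes x\longmapsto w_0\otimes w_1x,
\end{equation}
is an isomorphism of comodules, with inverse $w\otimes x\mapsto w_0\otimes S(w_1)x$. Since $\Hom^H(V,H)$ has dimension $\dim V$, we obtain
\begin{equation}\label{eq:bound}
h_V(W)\leq\dim V\dim W.
\end{equation}
For a finite-dimensional $K$-comodule $Y$, the same formulas give $Y\otimes K\cong Y_{\mathrm{tr}}\otimes K$. Therefore
\begin{equation}\label{eq:mult}
h_V(W\otimes Y)=h_V(W)\dim Y.
\end{equation}

\begin{proposition}\label{prop:coset}
There is a constant $c>0$ such that $h_V(W)=c\dim W$ for every finite-dimensional $W\in\N_V$. Consequently, the functor $\Hom^H(V,-\otimes K)$ is exact on $\N_V$ and vanishes on no nonzero object of $\N_V$.
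\end{proposition}
\begin{proof}
Let $d$ bound the dimensions of the simple $K$-comodules. A simple object of $\N_V$ is a composition factor of $V\otimes Y$ for a simple $K$-comodule $Y$, so its dimension is at most $d\dim V$. The functor $\Hom^H(V,-\otimes K)$ is left exact, so $h_V$ is subadditive. By \eqref{eq:bound}, Lemma \ref{lem:max} applies to $h_V$ on the finite-dimensional objects of $\N_V$. The maximum $c$ is positive because $h_V(V)\geq1$.

Let $X$ be an extremal simple object. As $h_V(X)>0$ and $V$ is simple, $V$ embeds in $X\otimes Y$ for some finite-dimensional subcomodule $Y\subseteq K$. By \eqref{eq:mult}, $X\otimes Y$ is extremal, and hence so is $V$. Using \eqref{eq:mult} again, $V\otimes Y'$ is extremal for every finite-dimensional $K$-comodule $Y'$. The same is then true of all its subquotients. This is the first assertion.

On finite-dimensional objects of $\N_V$, our functor is thus left exact with additive dimension, so it is exact. It is nonzero on nonzero objects since $c>0$. Both properties extend to all of $\N_V$, because the functor commutes with directed unions.
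\end{proof}

\subsection{The bijectivity of the antipode}
We need the following facts about the antipode. Related criteria appear in \cite{Rad77b,Skr06}; we include a proof based on Proposition \ref{prop:coset}.

\begin{corollary}\label{cor:antipode}
The antipode of a coradically bounded Hopf algebra is surjective. If the coradical is finite-dimensional, then the antipode is bijective.
\end{corollary}
\begin{proof}
Let $H$ be coradically bounded and take $K=S(H)$. For a simple $H$-comodule $V$, the dual $V^*$ is a $K$-comodule, and the coevaluation embeds $\k$ in $V\otimes V^*$. So $\k\in\N_V$, and Proposition \ref{prop:coset} shows that $V$ embeds in $K$. It follows that $H_0\subseteq K$.

By the fundamental theorem of Hopf modules, all objects of $\M_K^K$ are free. Proposition \ref{prop:reduction} with $L=K$ now shows that $H/K$ is a free right $K$-module. On the other hand,
$$\varepsilon(x)1=x_1S(x_2)\equiv x\pmod{HK^+}\qquad\text{for all }x\in H.$$
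Hence $(H/K)K^+=H/K$, which forces $H/K=0$.

Suppose now that $\dim H_0<\infty$. Since $S:H^{cop}\to H$ is a surjective coalgebra map, $H_0\subseteq S(H_0)$ by \cite[Corollary 5.3.5]{Mon93}. Thus $S$ restricts to a bijection of $H_0$. Its inverse $\overline S$ satisfies
$$\overline S(x_2)x_1=\varepsilon(x)1=x_2\overline S(x_1)\qquad\text{for all }x\in H_0,$$
as one sees by writing $x=S(y)$ with $y\in H_0$. A linear map from a coalgebra to an algebra is convolution invertible as soon as its restriction to the coradical is \cite[Lemma 5.2.10]{Mon93}. Therefore $H^{cop}$ has an antipode, which means that $S$ is bijective.
\end{proof}

\subsection{Stabilizer algebras}
For the rest of this section, the antipode of $H$ is bijective. By Corollary \ref{cor:antipode}, we have $S(K)=K$. Fix a simple $H$-comodule $V$ and define
$$G(W)=\Gamma_K[V,W],\qquad B=B_V=G(V).$$
We let linear endomorphisms of $V$ act on the right, so that $v(bb')=(vb)b'$. By \eqref{eq:adj}, $[V,V]$ is an $H$-comodule algebra. Hence $B$ is a finite-dimensional $K$-comodule algebra, and $V\in\M_B^H$. We call $B$ the \emph{stabilizer algebra} of $V$. The rule $(bf)(v)=f(vb)$ makes $G(W)$ an object of ${}_B\M^K$.

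By \eqref{eq:untwist}, the coinvariants of $X\otimes H$ are the elements $x_0\otimes S(x_1)$ with $x\in X$. Since $S$ is bijective and $S(K)=K$, such an element lies in $X\otimes K$ exactly when $x\in\Gamma_K(X)$. Taking $X=[V,W]$ and using \eqref{eq:adj}, we obtain a natural linear isomorphism
\begin{equation}\label{eq:G}
G(W)\cong([V,W]\otimes K)^{coH}\cong\Hom^H(V,W\otimes K).
\end{equation}
Moreover, for every $K$-comodule $Y$ we have
\begin{equation}\label{eq:GY}
G(W\otimes Y)=G(W)\otimes Y
\end{equation}
inside $[V,W\otimes Y]=[V,W]\otimes Y$. Indeed, the right side is contained in the left. When $W$ and $Y$ are finite-dimensional, the two sides have equal dimension by \eqref{eq:mult} and \eqref{eq:G}. The general case follows by taking unions.

With Proposition \ref{prop:coset} available, the coset can be reconstructed from $B$ by Ostrik's argument with internal Homs \cite{Ost03}.

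\begin{proposition}\label{prop:equivalence}
With the above notation, the following hold.
\begin{itemize}
\item[(1)] The algebra $B$ is $H$-simple.
\item[(2)] The functor $G:\N_V\to{}_B\M^K$ is an equivalence, with quasi-inverse $V\otimes_B-$. In particular, $V\otimes_B-$ is exact and faithful on ${}_B\M^K$.
\end{itemize}
\end{proposition}
\begin{proof}
By \eqref{eq:G} and Proposition \ref{prop:coset}, $G$ is exact on $\N_V$ and kills no nonzero object.

(1) Let $J$ be a nonzero costable ideal of $B$. Then $VJ$ is a nonzero subcomodule of $V$, so the action $V\otimes J\to V$ is an epimorphism in $\N_V$. By \eqref{eq:GY}, $G$ sends it to the multiplication $B\otimes J\to B$. This map is therefore surjective, and $J=B$.

(2) For $Z\in{}_B\M^K$, the comodule $V\otimes_BZ$ is a quotient of $V\otimes Z$, so it lies in $\N_V$. Consider the natural morphisms
\begin{align*}
e_W&:V\otimes_BG(W)\to W,& v\otimes f&\mapsto f(v),\\
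u_Z&:Z\to G(V\otimes_BZ),& z&\mapsto(v\mapsto v\otimes z).
\end{align*}
All the functors involved are right exact. By \eqref{eq:GY}, $e_{V\otimes Y}$ and $u_{B\otimes Y}$ are bijective for every $K$-comodule $Y$.

Every $Z$ is a quotient of $B\otimes Z$. So $Z$ has a presentation $B\otimes Y'\to B\otimes Y\to Z\to0$, and $u_Z$ is bijective. Next, let $W\in\N_V$ and $C=\operatorname{coker}e_W$. The map $G(W)\to G(C)$ is surjective by exactness, and it is zero by the definition of $C$. Hence $C=0$, and $W$ is a quotient of $V\otimes G(W)$. Applying this also to the kernel, we get a presentation $V\otimes Y'\to V\otimes Y\to W\to0$. So $e_W$ is bijective.
\end{proof}

Let $E$ be a left $B$-module. We regard $E\otimes K$ as an object of ${}_B\M^K$ with coaction $\id\otimes\Delta$ and action $b(e\otimes x)=b_0e\otimes b_1x$. This action commutes with right multiplication by $K$ on the second factor. We thus obtain an object
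$$M(V,E)=V\otimes_B(E\otimes K)\in\M_K^H.$$
By Proposition \ref{prop:equivalence}(2), the functor $M(V,-)$ is exact and faithful.

\begin{lemma}\label{lem:pieces}
Every nonzero $M\in\M_K^H$ has a subobject isomorphic to $M(V,E)$ for some simple $H$-comodule $V$ and some simple left $B_V$-module $E$.
\end{lemma}
\begin{proof}
Choose a simple subcomodule $V\subseteq M$ and replace $M$ by $VK$. Then $M$ is a quotient of $V\otimes K$, so $M\in\N_V$. The space $Z=G(M)$ is a $K$-submodule of $[V,M]={}^*V\otimes M$. It is thus an object of $\M_K^K$, and the actions of $B$ and $K$ on it commute. The isomorphism $e_M:V\otimes_BZ\to M$ is $K$-linear.

Put $E'=Z/ZK^+$. By the fundamental theorem of Hopf modules, $z\mapsto\overline{z_0}\otimes z_1$ is an isomorphism $Z\to E'\otimes K$ in $\M_K^K$. It is $B$-linear, because $\rho(bz)=b_0z_0\otimes b_1z_1$. Hence $M\cong M(V,E')$, and $E'\neq0$. As $B$ is finite-dimensional, $E'$ has a simple submodule $E$. Then $M(V,E)$ embeds in $M$.
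\end{proof}

\section{Faithful flatness over Hopf subalgebras}\label{section4}
\subsection{A finite-dimensional criterion}
\begin{theorem}\label{thm:criterion}
Let $H$ be a Hopf algebra with bijective antipode, and let $K$ be a coradically bounded Hopf subalgebra. The following are equivalent.
\begin{itemize}
\item[(1)] $H$ is a flat right (equivalently, left) $K$-module.
\item[(2)] $H$ is a projective generator as a right (equivalently, left) $K$-module.
\item[(3)] Every object of $\M_K^H$ is a projective $K$-module.
\item[(4)] Every simple $H$-comodule $V$ is a projective right $B_V$-module.
\end{itemize}
\end{theorem}
\begin{proof}
The antipode is an algebra anti-automorphism of $H$ with $S(K)=K$, so (1) and (2) do not depend on the side. We already know that (3)$\Rightarrow$(2)$\Rightarrow$(1).

(4)$\Rightarrow$(3). If $V$ is a direct summand of $B_V^{\oplus n}$, then the $K$-module $M(V,E)$ is a direct summand of the free module $(E\otimes K)^{\oplus n}$. Now apply Lemmas \ref{lem:pieces} and \ref{lem:sum}.

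(1)$\Rightarrow$(4). We first show that every $M\in\M_K^H$ is flat over $K$, by an argument of Doi \cite{Doi83}. For a right $K$-module $X$, give $M\otimes X$ the diagonal action. The bijection $m\otimes x\mapsto mx_1\otimes x_2$ shows that $M\otimes K$ is free. Since $H$ is a filtered colimit of free modules, $M\otimes H$ is flat. The maps $\rho:M\to M\otimes H$ and $\id\otimes\varepsilon$ are $K$-linear and exhibit $M$ as a direct summand of $M\otimes H$. So $M$ is flat.

The functor $M(V,-)$ therefore sends short exact sequences of left $B_V$-modules to short exact sequences of flat $K$-modules. These remain exact after applying $-\otimes_K\k$. But
$$M(V,E)\otimes_K\k\cong V\otimes_{B_V}E$$
naturally in $E$. Hence $V$ is flat over $B_V$. Both are finite-dimensional, so $V$ is projective.
\end{proof}

\begin{remark}\rm
These conditions are not automatic. They fail in Skryabin's examples \cite{Skr25}, where $K$ is finite-dimensional.
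\end{remark}

\subsection{Flatness of coradically bounded Hopf algebras}
We verify condition (4) by a second use of the maximum principle. Let $R$ be a finite-dimensional algebra. Call a function $\varphi$ from finite-dimensional right $R$-modules to $\mathbb{Z}_{\geq0}$ \emph{admissible} if it is isomorphism-invariant, subadditive, and additive on direct sums. Such a function satisfies $\varphi(M)\leq a\dim M$, where $a$ is its largest value on a simple module.

Suppose that $R\neq0$ is an $H$-comodule algebra and that $H$ is coradically bounded. A simple object of $\M_R^H$ is a quotient of $V\otimes R$ for a simple comodule $V$, so these objects have bounded dimension. Thus Lemma \ref{lem:max} applies to any admissible $\varphi$ on the class of finite-dimensional objects of $\M_R^H$.

\begin{lemma}\label{lem:left}
Let $H$ be coradically bounded with bijective antipode, let $R\neq0$ be a finite-dimensional $H$-comodule algebra, and let $\varphi$ be admissible.
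\begin{itemize}
\item[(1)] The annihilator in $R$ of a finite-dimensional object of $\M_R^H$ is costable.
\item[(2)] If some extremal object is a faithful $R$-module, then every finite-dimensional $M\in\M_R^H$ is extremal. In particular, $\varphi(M)\dim R=\varphi(R)\dim M$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $X\in\M_R^H$ be finite-dimensional. The map
$$R\longrightarrow[X,X]={}^*X\otimes X,\qquad r\longmapsto(x\mapsto xr),$$
is right $R$-linear, and it is colinear by \eqref{eq:adj}. Its kernel is the annihilator of $X$, which proves (1).

For a finite-dimensional comodule $U$, the $R$-module $U\otimes X$ is a direct sum of $\dim U$ copies of $X$. So $U\otimes X$ is extremal whenever $X$ is. If $X$ is extremal and faithful, then $R$ is a subobject of ${}^*X\otimes X$ and is therefore extremal. Any finite-dimensional $M\in\M_R^H$ is a quotient of the extremal object $M\otimes R$. This proves (2).
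\end{proof}

\begin{proposition}\label{prop:simple}
Let $H$ be coradically bounded with bijective antipode, and let $R$ be a finite-dimensional $H$-simple comodule algebra. Then every finite-dimensional $M\in\M_R^H$ is a projective $R$-module, and
$$M^{\oplus\dim R}\cong R^{\oplus\dim M}\quad\text{as $R$-modules}.$$
\end{proposition}
\begin{proof}
By Lemma \ref{lem:left}(1), every nonzero finite-dimensional object of $\M_R^H$ is faithful. So Lemma \ref{lem:left}(2) applies to every admissible function. Let $E$ run over the simple right $R$-modules. Taking $\varphi=\dim\Ext_R^1(-,E)$ gives $\Ext_R^1(M,E)=0$, so $M$ is projective. Taking $\varphi=\dim\Hom_R(-,E)$ shows that the projective modules $M^{\oplus\dim R}$ and $R^{\oplus\dim M}$ have isomorphic tops. Hence they are isomorphic.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $H$ be a Hopf algebra with injective antipode whose simple comodules have dimension at most $d$, and let $K$ be any Hopf subalgebra. Then $H$ is a projective generator, and hence faithfully flat, as a left and as a right $K$-module. Moreover, every $M\in\M_K^H$ is $K$-projective, and $M^{\oplus n}$ is $K$-free for $n=(d^2)!$.
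\end{theorem}
\begin{proof}
The antipode is bijective by Corollary \ref{cor:antipode}, and $K$ is coradically bounded. Let $V$ be a simple $H$-comodule. By Proposition \ref{prop:equivalence}(1), $B_V$ is $H$-simple. By Proposition \ref{prop:simple}, $V$ is projective over $B_V$. Theorem \ref{thm:criterion} now gives everything except the last assertion.

Proposition \ref{prop:simple} also gives $V^{\oplus\dim B_V}\cong B_V^{\oplus\dim V}$. Hence
$$M(V,E)^{\oplus\dim B_V}\cong(E\otimes K)^{\oplus\dim V}$$
as $K$-modules. Since $\dim B_V\leq d^2$, the module $M(V,E)^{\oplus n}$ is free. By Lemmas \ref{lem:pieces} and \ref{lem:sum}, the $K$-module $M$ is a direct sum of modules $M(V,E)$. So $M^{\oplus n}$ is free.
\end{proof}

\begin{corollary}\label{cor:fd}
A Hopf algebra with finite-dimensional coradical is a projective generator, on both sides, over every Hopf subalgebra.
\end{corollary}
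\begin{proof}
The antipode is bijective by Corollary \ref{cor:antipode}, so Theorem \ref{thm:main} applies.
\end{proof}

\begin{corollary}
Let $A$ be a PI Hopf algebra with bijective antipode over an algebraically closed field. Then $A^\circ$ is a projective generator, on both sides, over every Hopf subalgebra.
\end{corollary}
\begin{proof}
The antipode of $A^\circ$ is the transpose of a surjective map, so it is injective. Apply Example \ref{ex:bounded}(1) and Theorem \ref{thm:main}.
\end{proof}

\subsection{Flatness over coradically bounded Hopf subalgebras}
We next drop the boundedness of $H$. A ring is \emph{weakly finite} if every square matrix over it with a one-sided inverse is invertible. Examples include one-sided Noetherian algebras and residually finite-dimensional algebras.

\begin{theorem}\label{thm:ambient}
Let $H$ be a Hopf algebra with bijective antipode, and let $K$ be a coradically bounded Hopf subalgebra, for example a pointed one. Then $H$ is a projective generator over $K$, on both sides, in each of the following cases:
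\begin{itemize}
\item[(1)] $H$ is weakly finite;
\item[(2)] $\operatorname{char}\k=0$ and $S^2|_K=\id$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $V$ be a simple $H$-comodule and $B=B_V$. By Theorem \ref{thm:criterion}, we must show that $V$ is $B$-projective. By Proposition \ref{prop:equivalence}(1), $B$ is $H$-simple.

(1) Skryabin \cite[Theorem 3.5]{Skr07} proved that all objects of $\M_R^H$ are $R$-projective if $R$ is a semilocal $H$-simple comodule algebra such that $R/Q\otimes H$ is weakly finite for every maximal ideal $Q$ of $R$. This applies to $R=B$, because $B/Q\otimes H$ is a subring of a matrix ring over $H$.

(2) We use Linchenko's trace argument \cite{Lin03}. By \eqref{eq:adj}, the left regular representation $B\to B\otimes B^*$ is colinear. Since $S=S^{-1}$ on $K$, we have $B^*={}^*B$, so the trace $B\otimes B^*\to\k$ is colinear too. It follows that the trace form $B\otimes B\to\k$ of the regular representation is colinear, as is the associated map $B\to B^*$. In characteristic zero, the kernel of this map is the Jacobson radical of $B$. The radical is thus a proper costable ideal, so it vanishes. Hence $B$ is semisimple and $V$ is projective.
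\end{proof}

\begin{corollary}
In characteristic zero, a Hopf algebra with bijective antipode is left and right faithfully flat over every cocommutative Hopf subalgebra.
\end{corollary}
\begin{proof}
Faithful flatness can be checked after extending the base field, so we may assume that $\k$ is algebraically closed. A cocommutative Hopf algebra is then pointed and satisfies $S^2=\id$. Apply Theorem \ref{thm:ambient}(2).
\end{proof}

For Hopf subalgebras that are group algebras, this is due to Ng \cite{Ng98}. Skryabin \cite{Skr25} also gives a class of infinite-dimensional Hopf algebras over which every larger Hopf algebra is flat.

\section{Freeness}\label{section5}
We finish by returning to Kaplansky's original question.

\begin{theorem}\label{thm:free}
Let $H$ be a Hopf algebra with finite-dimensional coradical, let $K$ be a Hopf subalgebra, and let $M\in\M_K^H$. Then $M$ is a free $K$-module in each of the following cases:
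\begin{itemize}
\item[(1)] $M$ is not finitely generated over $K$;
\item[(2)] $H_{[0]}$ is finite-dimensional.
\end{itemize}
\end{theorem}
\begin{proof}
(1) Up to isomorphism, there are finitely many pairs $(V,E)$ with $V$ a simple $H$-comodule and $E$ a simple $B_V$-module. Each $M(V,E)$ is nonzero and finitely generated over $K$. By the proof of Theorem \ref{thm:main}, $M$ is a direct sum of $\kappa$ such modules, where the cardinal $\kappa$ must be infinite. One of them, say $P$, occurs $\kappa$ times. As $P^{\oplus n}$ is free of finite positive rank for some $n$, we have $P^{(\kappa)}\cong K^{(\kappa)}$. Thus $M\cong K^{(\kappa)}\oplus Q$, where $Q$ is a direct summand of $K^{(\kappa)}$. The Eilenberg swindle gives $M\cong K^{(\kappa)}$.

(2) We saw in the proof of Corollary \ref{cor:antipode} that $S(H_0)=H_0$, so $L=H_{[0]}$ is a Hopf subalgebra. By the Nichols--Zoeller theorem \cite{NZ89}, all objects of $\M^L_{K\cap L}$ are free over $K\cap L$. Apply Proposition \ref{prop:reduction}.
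\end{proof}

A \emph{right coideal subalgebra} of $H$ is a subalgebra $A$ with $\Delta(A)\subseteq A\otimes H$. Skryabin \cite{Skr07} proved that weakly finite Hopf algebras are free over their finite-dimensional right coideal subalgebras. Coradical boundedness can replace weak finiteness in this statement.

\begin{proposition}\label{prop:coideal}
Let $H$ be coradically bounded with injective antipode, and let $A$ be a finite-dimensional right coideal subalgebra. Then every object of $\M_A^H$ is $A$-free, and $H$ is free over $A$ on both sides.
\end{proposition}
\begin{proof}
The antipode is bijective by Corollary \ref{cor:antipode}. Let $\varphi(M)$ be the multiplicity of the trivial module $\k$ as a composition factor of the $A$-module $M$. This function is admissible, and its maximal ratio $c$ is positive because $\varphi(A)>0$.

Let $X$ be a nonzero extremal object, with annihilator $I$. Then $I\subseteq\ker\varepsilon$ since $\varphi(X)>0$, and $I$ is costable by Lemma \ref{lem:left}(1). For $x\in I$ we get $x=\varepsilon(x_1)x_2=0$. So $X$ is faithful. By Lemma \ref{lem:left}(2), all nonzero finite-dimensional objects of $\M_A^H$ are extremal, and hence faithful. Applying this to the quotients of $A$ by proper costable ideals, we see that $A$ is $H$-simple.

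For a finite-dimensional $M\in\M_A^H$, Proposition \ref{prop:simple} now gives $M^{\oplus\dim A}\cong A^{\oplus\dim M}$. Applying $\Hom_A(-,\k)$ shows that $\dim A$ divides $\dim M$. By the Krull--Schmidt theorem, $M$ is free. Every nonzero object of $\M_A^H$ has a nonzero finite-dimensional subobject, so Lemma \ref{lem:sum} gives the first assertion. For left modules, replace $H$ by $H^{op}$.
\end{proof}

In Theorem \ref{thm:main}, projectivity cannot be improved to freeness. The following example is of the kind found by Oberst and Schneider \cite{OS74}.

\begin{example}\rm
Let $\k=\mathbb{R}$, and let $H=\mathbb{R}[\cos t,\sin t]$ be the Hopf algebra of trigonometric polynomials on the circle. Its simple comodules have dimension at most $2$. Write $H=K\oplus P$, where $K$ and $P$ consist of the functions with $f(t+\pi)=f(t)$ and $f(t+\pi)=-f(t)$, respectively. Then $K$ is a Hopf subalgebra, and $P$ is an invertible $K$-module. If $H$ were free over $K$, then $P\cong\bigwedge^2_KH$ would be cyclic. Since $\cos t,\sin t\in P$, a generator would vanish nowhere, contradicting the intermediate value theorem. Here the simple comodule $V$ spanned by $\cos t$ and $\sin t$ has $B_V\cong M_2(\mathbb{R})$, over which it is projective but not free.
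\end{example}

\begin{remark}\rm
Two points are not settled here. We do not know whether the antipode of a coradically bounded Hopf algebra is always injective. Nor do we know whether a Hopf algebra $H$ with finite-dimensional coradical is free over every Hopf subalgebra $K$. By Theorem \ref{thm:free} and Proposition \ref{prop:coideal}, the only remaining case is the one where $H$ is finitely generated over $K$ and both $K$ and $H_{[0]}$ are infinite-dimensional.
\end{remark}

\end{document}
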